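\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumitem,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\setlist[enumerate]{label={\normalfont{(\roman*)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Powers of dominated operators]{Powers of positive operators dominated by\\ strictly singular, strictly cosingular\\ and inessential operators}
\author{Claude}
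\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ and $T$ be operators on a Banach lattice with $0\le R\le T$. Flores, Hern\'andez and Tradacete proved in 2008 that $R^4$ is strictly singular if $T$ is, and left open whether a lower power suffices. We solve this problem, together with its counterparts for two related operator ideals:
\begin{itemize}
\item if $T$ is strictly singular, then so is $R^2$, but not necessarily $R$;
\item if $T$ is strictly cosingular, then so is $R^3$, but not necessarily $R^2$;
\item $T$ can be inessential while no power of $R$ is.
\end{itemize}
When the codomain has order continuous norm, strict singularity passes from $T$ to $R$ itself, with no condition on the domain.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In 1979, Dodds and Fremlin~\cite{DF} proved that a positive operator $R\colon E\to F$ between Banach lattices is compact if it is dominated by a compact operator and the norms of $E^*$ and $F$ are order continuous. Aliprantis and Burkinshaw~\cite{AB1} then found that these conditions on the lattices can be traded for a power of the operator: if $0\le R\le T$ on an arbitrary Banach lattice and $T$ is compact, then $R^3$ is compact, although $R^2$ need not be. This led to the \emph{power problem} for an operator ideal $\mathscr I$: find the least $k\in\N$, if there is one, such that $R^k\in\mathscr I(E)$ whenever $E$ is a Banach lattice and $0\le R\le T\in\mathscr I(E)$. The answer is $2$ for the weakly compact operators~\cite{AB2} and for the Dunford--Pettis operators~\cite{KS}.

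The strictly singular operators have proved more resistant. Flores and Hern\'andez~\cite{FH2} showed that the first power does not suffice, and obtained positive results under extra hypotheses on both lattices, such as the subsequence splitting property of the domain. The best general result is due to Flores, Hern\'andez and Tradacete~\cite{FHT1}: if $0\le R\le T$ on $E$ and $T$ is strictly singular, then $R^4$ is strictly singular, and so is $R^2$ when $E$ has order continuous norm. They left open whether the exponent $4$ can be lowered, even to $3$; see also the survey~\cite{FHT2}. Spinu~\cite{S} subsequently showed that $R^3$ is at least inessential.

Laustsen and Wirzenius~\cite{LW} recently solved a counting problem of a similar shape. They found the exact number of strictly singular factors needed to make a product compact on a finite direct sum of Baernstein, Schreier and $\ell_p$-spaces. Their lower bound comes from arranging a family of sequence spaces in a chain whose formal inclusion maps are all strictly singular, and letting these maps act on the direct sum. In their upper bound, the last factor is handled by Rosenthal's theorem about operators on $c_0$. We use similar chains in two of our examples for the power problem, which we solve for the three classical perturbation ideals of Fredholm theory that contain the compact operators. Their definitions are recalled in Section~\ref{S:2}.

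\begin{theorem}\label{T:main}
Let $R$ and $T$ be operators on a Banach lattice $E$ with $0\le R\le T$.
\begin{enumerate}
\item\label{main1} If $T$ is strictly singular, then so is $R^2$. If in addition $E$ has order continuous norm, then $R$ is strictly singular.
\item\label{main2} If $T$ is strictly cosingular, then so is $R^3$.
\end{enumerate}
On the other hand, each of the following occurs for a suitable choice of $E$, $R$ and $T$:
\begin{enumerate}[resume]
\item\label{main3} $T$ is strictly singular, but $R$ is not;
\item\label{main4} $T$ is strictly cosingular, but $R^2$ is not;
\item\label{main5} $E$ is a $C(K)$-space and $T$ is inessential, but no power of $R$ is inessential.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:intro}
\begin{enumerate}
\item Part~\ref{main3} is known~\cite{FH2}, and is included to complete the picture. To our knowledge, the other four parts are new.
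\item Part~\ref{main1} rests on a result for operators between different lattices: if $0\le R\le T\colon E\to G$, where $T$ is strictly singular and $G$ has order continuous norm, then $R$ is strictly singular (Proposition~\ref{P:oc}). The corresponding statement for the larger class of disjointly strictly singular operators was proved in~\cite{FH1}.
\item\label{R:intro3} If $R$ is positive and dominated by a strictly singular operator, then $RVR$ is strictly singular for every operator $V$, positive or not. Consequently $R$ itself is inessential, which replaces the cube in Spinu's theorem by the first power. The exponent $2$ also works for finitely strictly singular operators. These claims are proved in Corollary~\ref{C:final}.
\item Parts~\ref{main4} and~\ref{main5} use chains of formal inclusion maps, as in \cite[Lemmas~3.3 and~3.7]{LW}. Our chains consist of sublattices of $\ell_\infty$. A doubling construction turns each inclusion map into a pair $0\le R\le T$ in which $T$ is as small as the inclusion map, while $R$ preserves a complemented copy of $c_0$.
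\end{enumerate}
\end{remark}

\section{Preliminaries}\label{S:2}

\noindent
Scalars are real, operators are bounded and linear, and $B_X$ is the closed unit ball of a Banach space $X$. Our references for Banach lattices are \cite{AB3} and~\cite{LT}. We call a Banach lattice \emph{order continuous} if its norm is.

An operator \emph{fixes} a Banach space $Z$ if it is bounded below on a subspace isomorphic to $Z$. An operator $T\colon X\to Y$ is
\begin{itemize}
\item \emph{strictly singular} if it fixes no infinite-dimensional space;
\item \emph{strictly cosingular} if there is no operator $Q$ from $Y$ to an infinite-dimensional Banach space such that $QT$ is surjective;
\item \emph{inessential} if $I_X-UT$ is a Fredholm operator for every operator $U\colon Y\to X$.
\end{itemize}
These three classes are closed operator ideals, and the third contains the first two; see~\cite{Pi}. An operator is surjective exactly when its adjoint is bounded below, so $T$ is strictly cosingular whenever $T^*$ is strictly singular.

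A sequence $(x_n)$ is \emph{weakly summable} if $\sup\norm{\sum_{n=1}^N\pm x_n}<\infty$, where the supremum is over all $N\in\N$ and all signs. We collect the known results that we need in two lists.

\begin{theorem}\label{T:B}
\begin{enumerate}
\item\label{B1} If an operator $U$ does not fix $c_0$, then $\norm{Ux_n}\to0$ for every weakly summable sequence $(x_n)$ \textup{(\cite{BP,R})}.
\item\label{B2} An operator which does not fix $\ell_1$ factors through a Banach space containing no copy of $\ell_1$ \textup{(\cite{He})}. It is weakly compact if its codomain is an $L_1$-space, and compact if its codomain is $\ell_1$.
\item\label{B3} If $Z$ contains no copy of $\ell_1$, then every closed, infinite-dimensional subspace of $Z^*$ contains a normalized weak$^*$ null sequence \textup{(\cite{HJ})}.
\item\label{B4} For a finite measure $\nu$, a subset $W$ of $L_1(\nu)$ is relatively weakly compact if and only if $\sup_{z\in W}\norm{(\abs z-m)^+}_1\to0$ as $m\to\infty$ \textup{(}the Dunford--Pettis theorem\textup{)}.
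\end{enumerate}
\end{theorem}

The second sentence of~\ref{B2} follows from Rosenthal's $\ell_1$-theorem, because $L_1$-spaces are weakly sequentially complete and $\ell_1$ has the Schur property.

For a positive element $e$ of a Banach lattice $E$, let $E_e=\bigcup_{m\in\N}[-me,me]$. Every separable subspace of $E$ is contained in the closure of $E_e$ for some $e\ge0$. By Kakutani's theorem, the vector lattice $E_e$ can be identified with $C(K)$ for a compact Hausdorff space $K$, with $e$ corresponding to the constant function $1$.

\begin{theorem}\label{T:L}
\begin{enumerate}
\item\label{L1} An order continuous Banach lattice $G$ with a weak unit can be identified with an order ideal of $L_1(\nu)$ containing $L_\infty(\nu)$, for a probability measure $\nu$, in such a way that $\norm z_1\le\norm z\le2\norm z_\infty$ for $z\in G$ \textup{(\cite[Theorem~1.b.14]{LT})}.
\item\label{L2} A closed subspace of an order continuous Banach lattice is reflexive unless it contains a copy of $c_0$ or $\ell_1$ \textup{(\cite[Section~1.c]{LT})}.
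\item\label{L3} Let $U$ be an operator from a Banach lattice $F$ to a Banach space such that $\norm{Uy_n}\to0$ for every order bounded, disjoint sequence $(y_n)$ in $F$. Then there are an order continuous Banach lattice $G$ and a lattice homomorphism $\Phi\colon F\to G$ such that
\[ \norm{\Phi y}=\sup\{\norm{Uz}:\abs z\le\abs y\}\qquad(y\in F) \]
\textup{(\cite{D,GJ}; see also \cite[Chapter~5]{AB3})}.
\end{enumerate}
\end{theorem}

Order bounded, disjoint sequences are weakly summable. Hence, by Theorem~\ref{T:B}\ref{B1}, \emph{part~\ref{L3} applies to every operator $U$ on $F$ which does not fix $c_0$.}

Suppose that $G$ is represented as in~\ref{L1}, and let $z\in G$. Order continuity implies that $\norm{\one_Az}\to0$ as $\nu(A)\to0$. Moreover, the set $A(z)=\{\abs z>\norm z_1^{1/2}\}$ satisfies
\begin{equation}\label{E:Az}
\nu(A(z))\le\norm z_1^{1/2}\qquad\text{and}\qquad\norm{z-\one_{A(z)}z}\le2\norm z_1^{1/2}.
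\end{equation}

We end this section with two standard ways of producing disjoint sequences, in the forms that we require. The first goes back to Kadec and Pe\l czy\'nski~\cite{KP}; the formula used in the second can be found in \cite[Chapter~4]{AB3}.

\begin{lemma}\label{L:KP}
Let $G$ be as in Theorem~\textup{\ref{T:L}\ref{L1}}, and let $(z_n)$ be a sequence in $G$ with $\norm{z_n}_1\to0$. After passing to a subsequence, we can find disjoint measurable sets $A_n$ such that $\norm{z_n-\one_{A_n}z_n}\to0$.
\end{lemma}

\begin{proof}
By~\eqref{E:Az}, we may pass to a subsequence with $\norm{\one_{A(z_m)}z_n}\le2^{-m}$ for $n<m$. The sets $A_n=A(z_n)\setminus\bigcup_{m>n}A(z_m)$ are disjoint, and $\norm{z_n-\one_{A_n}z_n}\le2\norm{z_n}_1^{1/2}+2^{-n}$.
\end{proof}

\begin{lemma}\label{L:disj}
Let $(x_n)$ be a bounded sequence in a Banach lattice $E$. Let $(p_n)$ be lattice seminorms on $E$, bounded by a common multiple of the norm, such that $p_n(\abs{x_n}\wedge u)\to0$ for each $u\ge0$. After passing to a subsequence of the pairs $(x_n,p_n)$, we can find a disjoint sequence $(y_n)$ such that $0\le y_n\le\abs{x_n}$, $p_n(\abs{x_n}-y_n)\to0$, and
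\begin{equation}\label{E:signs}
\Norm{\sum_{n=1}^Na_ny_n}\le\max_{\pm}\Norm{\sum_{n=1}^N\pm a_nx_n}\qquad(N\in\N,\ a_1,\ldots,a_N\in\mathbb R).
\end{equation}
\end{lemma}

\begin{proof}
Choose the subsequence recursively so that $p_n(\abs{x_n}\wedge u_n)\le2^{-n}$, where $u_n=4^n\sum_{m<n}\abs{x_m}$. Put
\[ v=\sum_{n=1}^\infty2^{-n}\abs{x_n}\qquad\text{and}\qquad y_n=(\abs{x_n}-u_n-2^{-n}v)^+. \]
Then $0\le\abs{x_n}-y_n\le\abs{x_n}\wedge u_n+2^{-n}v$, so $p_n(\abs{x_n}-y_n)\to0$. For $m<n$, we have
\[ y_n\le(\abs{x_n}-4^n\abs{x_m})^+\qquad\text{and}\qquad y_m\le(\abs{x_m}-4^{-n}\abs{x_n})^+=4^{-n}(\abs{x_n}-4^n\abs{x_m})^-, \]
so $y_m\wedge y_n=0$. Finally, $a_mx_m$ is the average of $\theta_m\sum_{n=1}^N\theta_na_nx_n$ over $\theta\in\{-1,1\}^N$. Therefore
\[ \Bigl\lvert\sum_{n=1}^Na_ny_n\Bigr\rvert=\bigvee_{m=1}^N\abs{a_m}y_m\le\bigvee_{m=1}^N\abs{a_mx_m}\le2^{-N}\sum_\theta\Bigl\lvert\sum_{n=1}^N\theta_na_nx_n\Bigr\rvert, \]
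and taking norms gives~\eqref{E:signs}.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}

\noindent
The two positive statements come first, and the examples afterwards. We start with operators into $L_1$. The proof approximates $R$ by sums of products of $T$ with multiplication operators, a technique familiar from~\cite{KS} and~\cite{AB3}. The point is that the approximation only has to be uniform on the unit ball of one reflexive subspace, and this can be achieved whatever the domain is.

\begin{lemma}\label{L:L1}
Let $E$ be a Banach lattice, $\nu$ a probability measure and $0\le R\le T\colon E\to L_1(\nu)$. If $T$ is strictly singular, then so is $R$.
\end{lemma}

\begin{proof}
Let $M$ be a closed, separable subspace of $E$ on which $R$ is bounded below. We shall show that $R|_M$ is a norm limit of strictly singular operators, which forces $M$ to be finite-dimensional. We may suppose that $E$ is the closure of $E_e=C(K)$ for some $e\ge0$. Fix $\varepsilon>0$.

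By Theorem~\ref{T:B}\ref{B2}, $T$ is weakly compact. Since $\abs{Rx}\le T\abs x$, Theorem~\ref{T:B}\ref{B4} shows that $R$ is weakly compact too, so $M$ is reflexive. Let $\mu$ be the Radon measure on $K$ given by $\int g\,d\mu=\int Tg\,d\nu$. The natural map $C(K)\to L_1(\mu)$ extends to a lattice homomorphism $\iota\colon E\to L_1(\mu)$ with $\iota e=1$ and $\norm{\iota x}_1=\norm{T\abs x}_1$. The set $\iota(B_M)$ is weakly compact, so there is $m\in\N$ such that
\begin{equation}\label{E:tail}
\norm{T(\abs x-me)^+}_1=\norm{(\abs{\iota x}-m)^+}_1\le\varepsilon\qquad(x\in B_M).
\end{equation}

Write $L_\infty(\nu)=C(\Omega)$ for a compact Hausdorff space $\Omega$. Let $\mathcal V$ be the space of functions $\sum_{i=1}^rg_i\otimes\one_{A_i}$, where $g_1,\ldots,g_r\in C(K)$ and $A_1,\ldots,A_r$ is a partition of the probability space into sets of positive measure. It is a dense sublattice of $C(K\times\Omega)$ containing the constants. For a positive operator $V\colon E\to L_1(\nu)$, the formula
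\[ \tau_V\Bigl(\sum_{i=1}^rg_i\otimes\one_{A_i}\Bigr)=\sum_{i=1}^r\int_{A_i}Vg_i\,d\nu \]
defines a positive linear functional on $\mathcal V$, and hence a Radon measure $\tau_V$ on $K\times\Omega$. As $\tau_R+\tau_{T-R}=\tau_T$, we have $\tau_R=h\tau_T$ for a Borel function $h$ with $0\le h\le1$. Choose $w=\sum_{i=1}^rg_i\otimes\one_{A_i}\in\mathcal V$ with $0\le w\le1$ and $\int\abs{h-w}\,d\tau_T\le\varepsilon/m$.

Since $0\le g_i\le1$, multiplication by $g_i$ on $C(K)$ extends to an operator $D_i$ on $E$ with $0\le D_i\le I_E$. The operator
\[ S\colon E\to L_1(\nu),\qquad Sx=\sum_{i=1}^r\one_{A_i}TD_ix, \]
is strictly singular and satisfies $0\le S\le T$. Evaluation on functions of the form $g\otimes\one_A$ shows that $\tau_S=w\tau_T$. Thus, if $g\in E$ with $\abs g\le me$, and $s$ is the sign of the function $(R-S)g$, then
\begin{equation}\label{E:body}
\norm{(R-S)g}_1=\int(g\otimes s)(h-w)\,d\tau_T\le\varepsilon.
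\end{equation}

Given $x\in B_M$, put $g=(x\wedge me)\vee(-me)$, so that $\abs{x-g}=(\abs x-me)^+$. We have $\abs{(R-S)(x-g)}\le T\abs{x-g}$ because $-T\le R-S\le T$. Hence \eqref{E:tail} and~\eqref{E:body} give $\norm{(R-S)x}_1\le2\varepsilon$, as required.
\end{proof}

For a general order continuous codomain, it remains to deal with sequences $(x_n)$ whose images under $R$ are almost disjoint. The vectors $x_n$ may themselves be far from disjoint. However, we only need disjoint pieces of $\abs{x_n}$ whose images under $T$ almost dominate $\abs{Rx_n}$, and Lemma~\ref{L:disj} provides them in any Banach lattice.

\begin{proposition}\label{P:oc}
Let $0\le R\le T\colon E\to G$, where $E$ is a Banach lattice and $G$ is an order continuous Banach lattice. If $T$ is strictly singular, then so is $R$.
\end{proposition}

\begin{proof}
Assume that $R$ is bounded below on a closed, separable, infinite-dimensional subspace $M$. Take $e\ge0$ such that $M\subseteq\overline{E_e}$. Replacing $E$ by $\overline{E_e}$ and $G$ by $\overline{G_{Te}}$, we may suppose that $G$ has a weak unit and is represented as in Theorem~\ref{T:L}\ref{L1}. By Lemma~\ref{L:L1}, $R$ is strictly singular as an operator into $L_1(\nu)$. Therefore $M$ contains unit vectors $x_n$ with $\norm{Rx_n}_1\to0$, whereas $\inf_n\norm{Rx_n}>0$. We shall pass to subsequences several times without changing notation.

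Lemma~\ref{L:KP} gives disjoint sets $A_n$ such that $z_n=\one_{A_n}Rx_n$ satisfies $\norm{Rx_n-z_n}\to0$. By the principle of small perturbations, we may suppose that $(x_n)$, $(Rx_n)$ and $(z_n)$ are equivalent basic sequences. They are unconditional because $(z_n)$ is disjoint.

The lattice seminorms $p_n(x)=\norm{\one_{A_n}T\abs x}$ tend to $0$ pointwise on $E$, since $\nu(A_n)\to0$. Let $(y_n)$ be the disjoint sequence which Lemma~\ref{L:disj} produces from them. The inequality $\abs{Rx_n}\le T\abs{x_n}$ implies that
\[ (\abs{Rx_n}-Ty_n)^+\le\abs{Rx_n-z_n}+\one_{A_n}T(\abs{x_n}-y_n), \]
and so
\begin{equation}\label{E:almost}
\norm{(\abs{Rx_n}-Ty_n)^+}\to0.
\end{equation}
Furthermore, by~\eqref{E:signs} and unconditionality, there is a constant $C$ such that
\begin{equation}\label{E:upper}
\Norm{\sum_na_ny_n}\le C\Norm{\sum_na_nRx_n}
\end{equation}
for every finitely supported scalar sequence $(a_n)$.

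We claim that $\norm{Ty_n}_1\to0$. If not, we may suppose that $\norm{Ty_n}_1\ge\delta>0$ for all $n$, and then
\[ \norm T\,\Norm{\sum_na_ny_n}=\norm T\,\Norm{\sum_n\abs{a_n}y_n}\ge\Norm{\sum_n\abs{a_n}Ty_n}_1\ge\delta\sum_n\abs{a_n}. \]
In view of~\eqref{E:upper}, the disjoint sequence $(z_n)$, and hence $(\abs{z_n})$, is equivalent to the unit vector basis of $\ell_1$. By the Hahn--Banach theorem, some functional in $G^*$ takes the value $1$ at every $\abs{z_n}$. Let $\psi$ be its modulus, and define an operator $P\colon G\to\ell_1$ by $Pz=(\psi(\one_{A_n}z))_{n\in\N}$. The $n^{\text{th}}$ coordinate of $PT\abs{x_n}$ is at least $\psi(\abs{z_n})\ge1$, so $PT$ is not compact. This contradicts Theorem~\ref{T:B}\ref{B2}, and the claim follows.

We can now apply Lemma~\ref{L:KP} to $(Ty_n)$. It gives a disjoint sequence $(w_n)$ of positive elements of $G$ with $\norm{Ty_n-w_n}\to0$. Put $v_n=(Rx_n\wedge w_n)\vee(-w_n)$. Then $\abs{v_n}\le w_n$, and by~\eqref{E:almost},
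\[ \norm{Rx_n-v_n}=\norm{(\abs{Rx_n}-w_n)^+}\to0. \]
In particular, the norms of $v_n$ and $w_n$ are eventually bounded away from $0$. After a final passage to a subsequence, $(Rx_n)$ is equivalent to the basic sequence $(v_n)$, and $(Ty_n)$ is equivalent to the basic sequence $(w_n)$. By~\eqref{E:upper} and disjointness, there are constants $C'$ and $C''$ such that
\[ \Norm{\sum_na_ny_n}\le C'\Norm{\sum_na_nv_n}\le C'\Norm{\sum_na_nw_n}\le C''\Norm{\sum_na_nTy_n} \]
for every finitely supported $(a_n)$. Thus $T$ is bounded below on the span of the non-zero, disjoint vectors $y_n$, contrary to its strict singularity.
\end{proof}

A second factor can take the place of order continuity. As in \cite[Lemma~3.2(iii)]{LW}, its codomain is arbitrary, and all that matters is its behaviour on copies of $c_0$. Theorem~\ref{T:L}\ref{L3} is used for the same purpose in~\cite{FHT1}.

\begin{corollary}\label{C:UR}
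Let $0\le R\le T\colon E\to F$ be operators between Banach lattices, with $T$ strictly singular. Then $UR$ is strictly singular for every operator $U$ from $F$ to a Banach space which does not fix $c_0$.
\end{corollary}

\begin{proof}
Take $\Phi\colon F\to G$ as in Theorem~\ref{T:L}\ref{L3}. Since $0\le\Phi R\le\Phi T$, Proposition~\ref{P:oc} shows that $\Phi R$ is strictly singular. So is $UR$, because $\norm{URx}\le\norm{\Phi Rx}$ for $x\in E$.
\end{proof}

The next lemma is a result of Ghoussoub and Johnson~\cite{GJ}. We include a proof, since the tools are at hand.

\begin{lemma}\label{L:c0}
Let $0\le R\le T\colon E\to F$ be operators between Banach lattices. If $T$ does not fix $c_0$, then neither does $R$.
\end{lemma}

\begin{proof}
Let $(x_n)$ be a weakly summable sequence in $E$. It suffices to show that a subsequence of $(Rx_n)$ is norm null. For a positive $f\in E^*$, the seminorm $f(\abs{\,\cdot\,})$ gives rise to an $L_1$-space. This space contains no copy of $c_0$, so $f(\abs{x_n})\to0$ by Theorem~\ref{T:B}\ref{B1}.

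Let $\Phi\colon E\to G$ be obtained by applying Theorem~\ref{T:L}\ref{L3} to $T$, so that $\norm{\Phi x}=\norm{T\abs x}$. For $u\ge0$, the sequence $(\Phi(\abs{x_n}\wedge u))$ is weakly null and lies in $[0,\Phi u]$. It is therefore norm null, by~\eqref{E:Az} applied in $\overline{G_{\Phi u}}$. Hence Lemma~\ref{L:disj} applies with $p_n(x)=\norm{T\abs x}$. The resulting sequence $(y_n)$ is weakly summable by~\eqref{E:signs}, so $\norm{Ty_n}\to0$. Along the chosen subsequence, we conclude that
\[ \norm{Rx_n}\le\norm{T(\abs{x_n}-y_n)}+\norm{Ty_n}\to0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:main}\ref{main1}}]
By Lemma~\ref{L:c0}, we can take $U=R$ in Corollary~\ref{C:UR}. The second statement is a special case of Proposition~\ref{P:oc}.
\end{proof}

The adjoint of a strictly cosingular operator need not be strictly singular, so part~\ref{main2} does not follow by duality alone. The following lemma bridges the gap, at the cost of one more factor.

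\begin{lemma}\label{L:cos}
Let $T$ be a strictly cosingular operator on a Banach space $X$. Then:
\begin{enumerate}
\item\label{cos1} $T$ does not fix $\ell_1$;
\item\label{cos2} $T^*$ fixes neither $c_0$ nor any infinite-dimensional reflexive space;
\item\label{cos3} $(T^*)^2$ does not fix $\ell_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{cos1}. Suppose that $T$ is bounded below on a copy $M$ of $\ell_1$. There is a surjective operator $T(M)\to\ell_2$. It is $2$-summing by Grothendieck's theorem, so it extends to an operator $Q\colon X\to\ell_2$. Then $QT$ is surjective, which is impossible.

\ref{cos2}. Suppose that $(f_n)$ is a weakly summable sequence in $X^*$ with $\inf_n\norm{T^*f_n}>0$. Then $Qx=(f_n(x))_{n\in\N}$ defines an operator $Q\colon X\to\ell_1$ for which $QT$ is not compact. This contradicts~\ref{cos1} and Theorem~\ref{T:B}\ref{B2}, so $T^*$ does not fix $c_0$.

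Next, let $M$ be a reflexive subspace of $X^*$ on which $T^*$ is bounded below. The adjoint of the evaluation map $Q\colon X\to M^*$ is the inclusion of $M$ in $X^*$. Hence $QT$ is surjective, and $M$ is finite-dimensional.

\ref{cos3}. By~\ref{cos1} and Theorem~\ref{T:B}\ref{B2}, we can write $T=BA$, where $A\colon X\to Z$, $B\colon Z\to X$, and $Z$ contains no copy of $\ell_1$. Suppose that $(T^*)^2=T^*A^*B^*$ is bounded below on a copy $M$ of $\ell_1$. Then $B^*(M)$ is a copy of $\ell_1$ in $Z^*$ on which $T^*A^*$ is bounded below. By Theorem~\ref{T:B}\ref{B3}, it contains a normalized weak$^*$ null sequence $(g_n)$. This sequence has no norm convergent subsequence and lies in a copy of $\ell_1$, so we may suppose that it is equivalent to the unit vector basis of $\ell_1$. Define $Q\colon X\to c_0$ by $Qx=(g_n(Ax))_{n\in\N}$. Then $(QT)^*$ maps the unit vector basis of $\ell_1$ to $(T^*A^*g_n)$, so it is bounded below. Hence $QT$ is surjective, a contradiction.
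\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:main}\ref{main2}}]
By Lemma~\ref{L:cos}\ref{cos2}, we can apply Theorem~\ref{T:L}\ref{L3} to $T^*$. This gives an order continuous Banach lattice $G$ and a positive operator $\Phi\colon E^*\to G$ such that
\begin{equation}\label{E:Phi}
\norm{R^*f}\le\norm{T^*\abs f}=\norm{\Phi f}\qquad(f\in E^*).
\end{equation}
Let $M$ be a closed subspace of $E^*$ on which $\Phi(T^*)^2$ is bounded below. Then $M$ embeds in $G$, and both $T^*$ and $(T^*)^2$ are bounded below on $M$. By Lemma~\ref{L:cos}, $M$ contains no copy of $c_0$ or $\ell_1$. It is therefore reflexive by Theorem~\ref{T:L}\ref{L2}, and hence finite-dimensional by Lemma~\ref{L:cos}\ref{cos2}.

Thus $\Phi(T^*)^2$ is strictly singular, and Proposition~\ref{P:oc} shows that $\Phi(R^*)^2$ is too. By~\eqref{E:Phi}, so is $(R^*)^3$, and consequently $R^3$ is strictly cosingular.
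\end{proof}

We turn to the examples. The following variant of \cite[Lemma~3.3]{LW} assembles a chain of dominated operators into a single one. It covers finite chains as well, since they can be continued with zero spaces.

\begin{lemma}\label{L:shift}
Let $\mathscr I$ be a closed operator ideal. For $j\in\N$, let $0\le R_j\le T_j\colon E_j\to E_{j+1}$ be operators between Banach lattices, where $T_j\in\mathscr I(E_j,E_{j+1})$ and $\sup_j\norm{T_j}<\infty$. Then there are operators $0\le R\le T$ on $E=(\bigoplus_{j\in\N}E_j)_{\ell_\infty}$ such that $T\in\mathscr I(E)$, and $R^k\notin\mathscr I(E)$ for each $k\in\N$ with $R_k\cdots R_1\notin\mathscr I(E_1,E_{k+1})$.
\end{lemma}

\begin{proof}
Let $J_j\colon E_j\to E$ and $P_j\colon E\to E_j$ be the coordinate maps, and put
\[ R=\sum_{j=1}^\infty2^{-j}J_{j+1}R_jP_j\qquad\text{and}\qquad T=\sum_{j=1}^\infty2^{-j}J_{j+1}T_jP_j. \]
Both series converge in norm, so $0\le R\le T\in\mathscr I(E)$. The last claim holds because $P_{k+1}R^kJ_1=2^{-k(k+1)/2}R_k\cdots R_1$.
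\end{proof}

Next comes the doubling construction mentioned in the Introduction. We write $c$ for the lattice of convergent sequences.

\begin{definition}\label{D:double}
The \emph{double} of a closed sublattice $Z$ of $\ell_\infty$ containing $c$ is
\[ \widehat Z=\{(a,b)\in Z\oplus_\infty Z:a-b\in c_0\}. \]
For two such sublattices $Y\subseteq Z$, define $R_{Y,Z},T_{Y,Z}\colon\widehat Y\to\widehat Z$ by
\[ R_{Y,Z}(a,b)=(a,b)\qquad\text{and}\qquad T_{Y,Z}(a,b)=(a+b,a+b). \]
\end{definition}

Since $c_0$ is a closed order ideal of $\ell_\infty$, the double $\widehat Z$ is a closed sublattice of $\ell_\infty\oplus_\infty\ell_\infty$. It contains the unit $(\one,\one)$.

\begin{lemma}\label{L:double}
Let $c\subseteq Y\subseteq Z\subseteq\ell_\infty$ be closed sublattices. Then $0\le R_{Y,Z}\le T_{Y,Z}$ and $\norm{T_{Y,Z}}\le2$. The operator $T_{Y,Z}$ factors through the formal inclusion map $Y\to Z$, while the identity operator on $c_0$ factors through $R_{Y,Z}$.
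\end{lemma}

\begin{proof}
The difference $T_{Y,Z}-R_{Y,Z}$ is the positive map $(a,b)\mapsto(b,a)$. The operator $T_{Y,Z}$ is the composition of $(a,b)\mapsto a+b$, the inclusion map $Y\to Z$, and $z\mapsto(z,z)$. Finally, define $V\colon c_0\to\widehat Y$ by $Vx=(x,0)$ and $Q\colon\widehat Z\to c_0$ by $Q(a,b)=a-b$. Then $QR_{Y,Z}V=I_{c_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:main}\ref{main3}} and~{\normalfont\ref{main4}}]
Let $r_n$ be the $n^{\text{th}}$ coordinate function on $\Delta=\{-1,1\}^\N$, and define $R_1,T_1\colon\ell_1\to C(\Delta)$ by
\[ R_1x=\sum_nx(n)(\one+r_n)\qquad\text{and}\qquad T_1x=2\sum_nx(n)\one. \]
Then $0\le R_1\le T_1$, and $T_1$ has rank one. The maximum and minimum of $R_1x$ differ by $2\norm x$, so $\norm{R_1x}\ge\norm x$. Part~\ref{main3} now follows from Lemma~\ref{L:shift}.

For part~\ref{main4}, we use the chain $\ell_1\to\widehat c\to\widehat{\ell_\infty}$. Take a dense sequence $(z_n)$ in the positive part of the unit ball of $\widehat c$, and this time define
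\[ R_1x=\sum_nx(n)z_n\qquad\text{and}\qquad T_1x=\sum_nx(n)(\one,\one)\qquad(x\in\ell_1). \]
Again $0\le R_1\le T_1$ and $T_1$ has rank one, and now $R_1$ is surjective. Put $R_2=R_{c,\ell_\infty}$ and $T_2=T_{c,\ell_\infty}$.

The formal inclusion map $c\to\ell_\infty$ is strictly cosingular; this is essentially an example of Pe\l czy\'nski~\cite{P}. Indeed, suppose that an operator $Q\colon\ell_\infty\to W$ maps $c$ onto $W$. Then $W$ is separable, so $Q$ is weakly compact because $\ell_\infty$ is a Grothendieck space. Since $c^*$ has the Schur property, the surjection $Q|_c$ is compact, and $W$ is finite-dimensional.

By Lemma~\ref{L:double}, $T_2$ is strictly cosingular, and there is an operator $Q\colon\widehat{\ell_\infty}\to c_0$ such that $QR_2$ is surjective. Then $QR_2R_1$ is surjective, so $R_2R_1$ is not strictly cosingular. Lemma~\ref{L:shift} completes the proof.
\end{proof}

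Part~\ref{main5} calls for an infinite chain of sublattices whose formal inclusion maps are inessential. We build it by adapting the transfinite method with which Haydon~\cite{Ha} constructed a non-reflexive Grothendieck space containing no copy of $\ell_\infty$. No additional set-theoretic axioms are involved.

For an algebra $\mathcal A$ of subsets of $\N$, let $Z(\mathcal A)$ be the closed span of $\{\one_A:A\in\mathcal A\}$ in $\ell_\infty$. It is a sublattice, and a $C(K)$-space. A set $C$ \emph{separates} a pair $(P,Q)$ of subsets of $\N$ if $P\subseteq C$ and $C\cap Q=\emptyset$, and $\mathcal A$ separates the pair if one of its members does. We use two standard facts:
\begin{itemize}
\item An element $f\in\ell_\infty$ belongs to $Z(\mathcal A)$ if and only if $\mathcal A$ separates $(\{f\le s\},\{f\ge t\})$ for all real numbers $s<t$. This follows by uniform approximation with simple functions.
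\item An operator $U$ defined on $Z(\mathcal A)$ is weakly compact if and only if $\norm{U\one_{B_n}}\to0$ for every disjoint sequence $(B_n)$ in $\mathcal A$; see \cite[Sections~I.1 and~VI.1]{DU}.
\end{itemize}

\begin{proposition}\label{P:chain}
There are closed sublattices $c\subseteq Z_1\subseteq Z_2\subseteq\cdots\subseteq\ell_\infty$ such that, for each $j\in\N$, every operator $Z_{j+1}\to Z_j$ is weakly compact. The formal inclusion maps $Z_j\to Z_{j+1}$ are then inessential.
\end{proposition}

\begin{proof}
Weakly compact operators defined on a $C(K)$-space are strictly singular~\cite{P}, so the second statement follows from the first.

Let $\mathfrak c$ be the cardinality of the continuum. Fix a family $\Sigma$ of $\mathfrak c$ infinite subsets of $\N$, any two of which have finite intersection. By a \emph{task} we mean a triple $(j,(B_n),(f_n))$, where $j\in\N$, $(B_n)$ is a disjoint sequence of subsets of $\N$, and $(f_n)$ is a sequence in $\ell_\infty$ such that $\sup_m\sum_n\abs{f_n(m)}<\infty$ and the pointwise sums $f_\sigma=\sum_{n\in\sigma}f_n$ satisfy
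\begin{equation}\label{E:sep}
\inf\{\norm{f_\sigma-f_\tau}:\sigma,\tau\subseteq\N,\ \sigma\ne\tau\}>0.
\end{equation}
We also write $B_\sigma=\bigcup_{n\in\sigma}B_n$. There are $\mathfrak c$ tasks. List them in a sequence indexed by the ordinals $\alpha<\mathfrak c$ so that each occurs $\mathfrak c$ times, and let $j_\alpha$ be the first entry of task number $\alpha$.

\emph{The construction.} We define algebras $\mathcal A_i^\alpha$ for $i\in\N$ and $\alpha\le\mathfrak c$, increasing in both indices, with $\abs{\mathcal A_i^\alpha}\le\abs\alpha+\aleph_0$. Each $\mathcal A_i^0$ consists of the finite and cofinite sets, and we take unions at limit ordinals. Call $\alpha<\mathfrak c$ \emph{active} if all the sets $B_n$ in task number $\alpha$ belong to $\mathcal A_{j_\alpha+1}^\alpha$. At each active stage $\beta$, we shall choose a set $\sigma_\beta\in\Sigma$ and a pair $(P_\beta,Q_\beta)$, and we maintain the condition
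\begin{equation}\label{E:promise}
\mathcal A_{j_\beta}^\alpha\ \text{does not separate}\ (P_\beta,Q_\beta)\qquad(\beta<\alpha,\ \beta\ \text{active}).
\end{equation}
This condition is preserved at limit ordinals. If $\alpha$ is not active, put $\mathcal A_i^{\alpha+1}=\mathcal A_i^\alpha$ for all $i$.

Suppose that $\alpha$ is active, with task $(j,(B_n),(f_n))$, and let $\kappa=\abs\alpha+\aleph_0<\mathfrak c$. We claim that some $\sigma\in\Sigma$ has the following properties:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{pa} $\sigma\ne\sigma_\beta$ for every active $\beta<\alpha$;
\item\label{pb} $f_\sigma\notin Z(\mathcal A_j^\alpha)$;
\item\label{pc} for every active $\beta<\alpha$ with $j_\beta>j$, the algebra generated by $\mathcal A_{j_\beta}^\alpha$ and $B_\sigma$ does not separate $(P_\beta,Q_\beta)$.
\end{enumerate}
At most $\kappa$ sets violate~\ref{pa}. The same is true of~\ref{pb}, by~\eqref{E:sep}, because $Z(\mathcal A_j^\alpha)$ has a dense subset of cardinality at most $\kappa$.

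The members of the algebra in~\ref{pc} have the form $(C\cap B_\sigma)\cup(D\setminus B_\sigma)$ with $C,D\in\mathcal A_{j_\beta}^\alpha$. Fix $\beta$, $C$ and $D$, and suppose that this set separates $(P_\beta,Q_\beta)$ for two distinct members $\sigma$ and $\tau$ of $\Sigma$. The set $B=B_\sigma\cap B_\tau$ is a finite union of sets $B_n$, so it belongs to $\mathcal A_{j+1}^\alpha\subseteq\mathcal A_{j_\beta}^\alpha$. At each point of $\N$, the indicator function of $(C\cap B)\cup(D\setminus B)$ agrees with that of at least one of the two separating sets. Hence $(C\cap B)\cup(D\setminus B)$ separates $(P_\beta,Q_\beta)$, contrary to~\eqref{E:promise}. Each triple $(\beta,C,D)$ therefore rules out at most one $\sigma$, so at most $\kappa$ sets violate~\ref{pc}. This proves the claim.

Let $\sigma_\alpha=\sigma$ be such a set. By~\ref{pb}, there are $s<t$ such that $\mathcal A_j^\alpha$ does not separate
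\[ (P_\alpha,Q_\alpha)=(\{f_\sigma\le s\},\{f_\sigma\ge t\}). \]
Put $\mathcal A_i^{\alpha+1}=\mathcal A_i^\alpha$ for $i\le j$, and let $\mathcal A_i^{\alpha+1}$ be generated by $\mathcal A_i^\alpha$ and $B_\sigma$ for $i>j$. By~\ref{pc}, condition~\eqref{E:promise} holds for $\alpha+1$.

This completes the recursion. Set $\mathcal A_i=\mathcal A_i^{\mathfrak c}$ and $Z_i=Z(\mathcal A_i)$. For every active $\alpha$, with task $(j,(B_n),(f_n))$, we have arranged that
\begin{equation}\label{E:outcome}
B_{\sigma_\alpha}\in\mathcal A_{j+1}\qquad\text{and}\qquad f_{\sigma_\alpha}\notin Z_j.
\end{equation}

\emph{The verification.} Assume that an operator $U\colon Z_{j+1}\to Z_j$ is not weakly compact. Then there are $\delta>0$, a disjoint sequence $(B_n)$ in $\mathcal A_{j+1}$ and numbers $m_n\in\N$ such that $f_n=U\one_{B_n}$ satisfies $\abs{f_n(m_n)}>2\delta$. We have $\sum_n\abs{f_n(m)}\le\norm U$ for every $m$. By Rosenthal's disjointification lemma~\cite{R}, we may pass to a subsequence such that $\sum_{k\ne n}\abs{f_k(m_n)}<\delta$ for every $n$. If $n$ belongs to exactly one of two sets $\sigma,\tau\subseteq\N$, then $\abs{f_\sigma(m_n)-f_\tau(m_n)}>\delta$. Thus $(j,(B_n),(f_n))$ is a task.

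Since $\mathfrak c$ has uncountable cofinality, all the sets $B_n$ lie in $\mathcal A_{j+1}^\alpha$ for some $\alpha<\mathfrak c$. Consequently this task occurs at uncountably many active stages. By~\ref{pa} and~\eqref{E:outcome}, there is an uncountable family $\Sigma'\subseteq\Sigma$ such that
\[ B_\sigma\in\mathcal A_{j+1}\qquad\text{and}\qquad d_\sigma:=U\one_{B_\sigma}-f_\sigma\ne0\qquad(\sigma\in\Sigma'). \]
Fix $m\in\N$, and note that
\[ d_\sigma(m)=\lim_{N\to\infty}\bigl(U\one_{B_{\sigma\setminus\{1,\ldots,N\}}}\bigr)(m)\qquad(\sigma\in\Sigma'). \]
For any finite collection of members $\sigma$ of $\Sigma'$, the sets $B_{\sigma\setminus\{1,\ldots,N\}}$ are disjoint once $N$ is large. It follows that $\sum_{\sigma\in\Sigma'}\abs{d_\sigma(m)}\le\norm U$, so $d_\sigma(m)\ne0$ for only countably many $\sigma$. As this holds for every $m\in\N$, the family $\Sigma'$ is countable, a contradiction.
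\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{T:main}\ref{main5}}]
Take $(Z_j)$ as in Proposition~\ref{P:chain}, and put $E_j=\widehat{Z_j}$, $R_j=R_{Z_j,Z_{j+1}}$ and $T_j=T_{Z_j,Z_{j+1}}$. Each $T_j$ is inessential by Lemma~\ref{L:double}. For $k\in\N$, the product
\[ \widehat{Z_1}\xrightarrow{\ R_1\ }\widehat{Z_2}\xrightarrow{\ R_2\ }\cdots\xrightarrow{\ R_k\ }\widehat{Z_{k+1}} \]
equals $R_{Z_1,Z_{k+1}}$. The identity operator on $c_0$ factors through it, so it is not inessential. Lemma~\ref{L:shift} now gives the required operators. They act on $(\bigoplus_{j\in\N}\widehat{Z_j})_{\ell_\infty}$, which is an AM-space with unit, and hence a $C(K)$-space.
\end{proof}

It remains to justify Remark~\ref{R:intro}\ref{R:intro3}. An operator $T$ is \emph{finitely strictly singular} if, for every $\varepsilon>0$, there is $n\in\N$ such that each subspace of dimension at least $n$ contains a unit vector $x$ with $\norm{Tx}<\varepsilon$. Equivalently, every ultrapower of $T$ is strictly singular; see~\cite{FHR}.

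\begin{corollary}\label{C:final}
For $j=1,2$, let $0\le R_j\le T_j\colon E_j\to F_j$ be operators between Banach lattices, with $T_j$ strictly singular, and let $V\colon F_1\to E_2$ be any operator. Then:
\begin{enumerate}
\item\label{f1} $R_2VR_1$ is strictly singular;
\item\label{f2} $R_1$ is inessential;
\item\label{f3} $R_2VR_1$ is finitely strictly singular if $T_1$ and $T_2$ are.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{L:c0}, $R_2V$ does not fix $c_0$, so~\ref{f1} follows from Corollary~\ref{C:UR}.

Let $U\colon F_1\to E_1$ be an operator. By~\ref{f1}, $R_1UR_1$ is strictly singular, so
\[ (I_{E_1}-UR_1)(I_{E_1}+UR_1)=I_{E_1}-U(R_1UR_1) \]
is a Fredholm operator. The two factors on the left commute, so both are Fredholm operators. This proves~\ref{f2}.

Ultrapowers of Banach lattices are Banach lattices, and the inequalities $0\le R_j\le T_j$ pass to ultrapowers. Hence~\ref{f3} follows by applying~\ref{f1} to the ultrapowers of the given operators.
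\end{proof}

\end{document}
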